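\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\SMC}{\texttt{SMC}}
\newcommand{\SMK}{\texttt{SMK}}

\title{Optimal Ratios for Submodular Maximization in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic linear-time algorithm with approximation ratio $1-1/e-\eps$ for maximizing a monotone submodular function subject to a knapsack constraint. The best ratio previously known in linear time was $1/2-\eps$. On a ground set of size $n$, the algorithm makes $2^{O(\eps^{-1}\log^2\eps^{-1})}n$ queries, compared with $(1/\eps)^{O(1/\eps^4)}n\log n$ for the nearly-linear algorithm of Ene and Nguyen. For a cardinality constraint we remove $\eps$ altogether: a simple randomized algorithm obtains the ratio $1-1/e$ in expectation in $O(n)$ time, with an absolute hidden constant. We complement these algorithms by showing that, for every fixed small $\eps$, deterministic algorithms need $\Omega(n/\eps^{1/4})$ queries to obtain the ratio $1-1/e-\eps$, even under a cardinality constraint.
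\end{abstract}

\section{Introduction}

Many selection tasks in machine learning, such as data summarization and sensor placement, ask for a cheap set of large value under a monotone submodular function. When the ground set is large, the number of function evaluations matters as much as the approximation ratio. It is therefore natural to ask which ratios can be obtained by spending constant time per element.

For a cardinality constraint (\SMC), the greedy algorithm achieves the ratio $1-1/e$ with $O(nk)$ evaluations, where $n$ is the size of the ground set and $k$ is the cardinality bound~\cite{NWF78}. No larger constant is possible with polynomially many evaluations~\cite{NW78}. The known linear-time algorithms lose an additive $\eps$ in the ratio and slow down as $\eps$ shrinks. Li, Feldman, Kazemi and Karbasi~\cite{LFKK22}, and independently Kuhnle~\cite{Kuh21}, gave deterministic algorithms running in $O(n/\eps)$ time, and the randomized stochastic greedy algorithm runs in $O(n\log\eps^{-1})$ time~\cite{BFS17,MBKVK15}. We show that the loss can be avoided. Threshold greedy, applied to uniformly random elements with a threshold that drops slightly after every draw, obtains the ratio $1-1/e$ in expectation in $O(n)$ time (Theorem~\ref{thm:card}). This query complexity is optimal in the worst case, since for constant $k$ every constant ratio requires $\Omega(n)$ evaluations~\cite{LFKK22}.

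Randomization is essential here. We prove that deterministic algorithms need $\Omega(n/\eps^{1/4})$ evaluations for the ratio $1-1/e-\eps$, even when $\eps$ and $k$ are fixed and $n$ tends to infinity (Theorem~\ref{thm:lower}). Thus, the factor $1/\eps$ in the bound of~\cite{LFKK22,Kuh21} cannot be made logarithmic, and it cannot be moved into an additive term.

For the more general knapsack constraint (\SMK), the ratio attainable in linear time was open. Li et al.~\cite{LFKK22} obtained $1/2-\eps$. The ratio $1-1/e-\eps$ was known only with superlinear query complexity, the closest bound to linear being the $(1/\eps)^{O(1/\eps^4)}n\log n$ of Ene and Nguyen~\cite{EN19}. We obtain $1-1/e-\eps$ deterministically in $2^{O(\eps^{-1}\log^2\eps^{-1})}n$ time (Theorem~\ref{thm:knap}). Hence, for fixed $\eps$, the guarantee that~\cite{LFKK22} proved for cardinality constraints holds for every knapsack constraint. The dependence on $\eps$ is still exponential, so this algorithm is of theoretical interest only. Table~\ref{tbl} summarizes our results.

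\begin{table}[ht]
\centering\small
\caption{Number of value queries. In the last row, $\eps$ is fixed and $n$ is large.}\label{tbl}
\medskip
\begin{tabular}{l|c|c|c}
\textbf{Setting} & \textbf{Ratio} & \textbf{Previous} & \textbf{This paper}\\ \hline
\SMK & $1-1/e-\eps$ & $(1/\eps)^{O(1/\eps^4)}n\log n$ & $2^{O(\eps^{-1}\log^2\eps^{-1})}n$\\
\SMC, randomized & $1-1/e-\eps$ & $O(n\log\eps^{-1})$ & $O(n)$\\
\SMC, randomized & $1-1/e$ & $O(n\log 2k)$ & $O(n)$\\
\SMC, deterministic & $1-1/e-\eps$ & $O(n/\eps)$ and $\Omega(n)$ & $\Omega(n/\eps^{1/4})$
\end{tabular}
\end{table}

\subsection{Comparison with Recent Works}

Jiang, Chen, Zhang, Yang and Chen~\cite{JCZYC26} study the exact ratio $1-1/e$. They obtain it deterministically for {\SMK} with $O(n^2)$ queries, and note that stochastic greedy obtains it for {\SMC} with $O(n\log 2k)$ queries. They also prove that deterministic algorithms need $\Omega(n^{4/3})=\Omega(n\sqrt{k})$ queries when $k=\lfloor n^{2/3}\rfloor$, which already separates deterministic from randomized algorithms. Their proof, like ours, divides the queries into batches of linear size and prevents later batches from affecting earlier answers. Their bound is stronger than what our construction gives in their regime. However, it concerns the exact ratio with $k$ growing, and does not exclude $O(n+\mathrm{poly}(k,1/\eps))$ queries. Theorem~\ref{thm:lower} excludes this.

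Inamdar~\cite{Ina26} gives a deterministic $(1-1/e-\eps)$-approximation for matchoid constraints and sketches an extension to an additional knapsack constraint. The running time for matchoids is linear in $n$, but exponential in the size of the solution. Our bounds do not depend on this size.

\subsection{Additional Related Work}

Sviridenko~\cite{Svi04} first obtained the ratio $1-1/e$ for {\SMK}, and Peng and Rubinstein~\cite{PR25} proved nearly-linear query lower bounds for {\SMC} with $k=o(n)$. Decreasing thresholds are due to Badanidiyuru and Vondr\'ak~\cite{BV14}.

Our knapsack algorithm builds on several known ideas. As in~\cite{EN19}, we guess the marginal value of an important optimal element, take the cheapest element reaching this value, and keep the number of fractional elements small enough to compute expectations exactly. Our swaps are a deterministic, discrete-time version of the Poisson process of Ganz Rozenman, Kulik, Schwartz and Singh~\cite{GKSS26} for matroids. Querying blocks of elements appears in~\cite{Kuh21}, and our final step is pipage rounding~\cite{AS04}. Our lower bound combines the hidden optimum of~\cite{NW78}, the smoothed resisting oracles of convex optimization~\cite{NY83,GN15}, and partial coloring~\cite{LM15}.

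\paragraph{Paper Organization.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} contains the two algorithms, and Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Set Functions.} Throughout, $f\colon 2^\cN\to\bR_{\ge0}$ is monotone and submodular, and $n=|\cN|$. We write $S+u=S\cup\{u\}$, $S-u=S\setminus\{u\}$, $f(X\mid S)=f(X\cup S)-f(S)$ and $f(u\mid S)=f(\{u\}\mid S)$. We often use the facts that $f(X\mid S)$ is non-negative and non-increasing in $S$, and that
\begin{equation}\label{eq:basic}
f(X)-f(S)\le f(X\mid S)\le\sum_{u\in X}f(u\mid S).
\end{equation}
The same bound holds with the elements of $X$ replaced by sets whose union contains $X$. We let $x_+=\max\{x,0\}$.

\paragraph{Problems.} In {\SMK}, every element $u$ has a cost $c(u)$, and we maximize $f$ over the \emph{feasible} sets, which are those with $c(S)=\sum_{u\in S}c(u)\le1$. We assume $c(u)\in(0,1]$, since more expensive elements can be deleted and free elements can be included in advance. {\SMC} is the special case $c\equiv1/k$. We fix an optimal solution $OPT$ and let $V=f(OPT)$.

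\paragraph{Model.} The function $f$ is given by a value oracle. We charge unit time for a query, for drawing a random element, and for an arithmetic operation, including $\lceil\log_2(\cdot)\rceil$. In Lemma~\ref{lem:coarse}, queried sets are described as unions of intervals of an array. Our bounds on the number of queries do not depend on these conventions.

\paragraph{Estimating the Optimum.} Both algorithms start with the following estimate. We assume $\Gamma>0$, since otherwise the empty set is optimal.

\begin{proposition}[{\cite[Proposition~3.6]{LFKK22}}]\label{prop:gamma}
Given an instance of {\SMK}, one can deterministically compute in $O(n)$ time a value $\Gamma$ such that $\Gamma\le V\le8\Gamma$.
\end{proposition}

\section{Cardinality and Knapsack Constraints}\label{sec:alg}

In this section we prove our two algorithmic results.

\begin{theorem}\label{thm:card}
There is a randomized algorithm for {\SMC} that always runs in $O(n)$ time and returns a feasible set $S$ with $\bE[f(S)]\ge(1-1/e)\cdot f(OPT)$.
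\end{theorem}

\begin{theorem}\label{thm:knap}
For every $\eps\in(0,1/2)$, there is a deterministic $(1-1/e-\eps)$-approximation algorithm for {\SMK} whose query and time complexities are $2^{O(\eps^{-1}\log^2\eps^{-1})}\cdot n$.
\end{theorem}

Section~\ref{ssc:card} proves Theorem~\ref{thm:card}. Sections~\ref{ssc:cover} and~\ref{ssc:heavy} develop two tools, which Section~\ref{ssc:knap} uses to prove Theorem~\ref{thm:knap}. We make no attempt to optimize constants.

\subsection{Random Threshold Greedy Algorithm}\label{ssc:card}

Our algorithm for {\SMC} is Algorithm~\ref{alg:card}. A threshold algorithm loses value when its threshold falls below the average marginal value of the elements of $OPT$. At such a moment, however, some elements of $OPT$ exceed the threshold, and a random draw collects in expectation a $1/n$ fraction of their total excess. We show that this excess pays for the entire loss.

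\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Random Threshold Greedy}}\label{alg:card}
Compute $\Gamma$ by Proposition~\ref{prop:gamma}. Let $N\gets480n$ and $S_0\gets\varnothing$.\;
\For{$t=1$ \KwTo $N$}{
Let $\tau_t\gets8\Gamma(1-t/N)$, and draw $u_t$ uniformly from $\cN$.\;
\lIf{$|S_{t-1}|<k$, $u_t\notin S_{t-1}$ and $f(u_t\mid S_{t-1})\ge\tau_t/k$}{$S_t\gets S_{t-1}+u_t$.}
\lElse{$S_t\gets S_{t-1}$.}
}
\Return $S_N$.
\end{algorithm}

The algorithm clearly runs in $O(n)$ time and returns a feasible set. To analyze its ratio, we define for $\lambda\in[0,1]$ and $r,\tau\ge0$ the potential
\[
\Psi(\lambda,r,\tau)=\max_{0\le x\le\lambda}e^{x-\lambda}(r-x\tau).
\]
Here $\lambda$ stands for the unused fraction of the budget, and $r$ for the gap to the optimum. The maximized expression is the gap left if a fraction $x$ of the budget is spent exactly at the threshold and the rest is spent greedily.

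\begin{lemma}\label{lem:psi}
The potential has the following properties.
\begin{enumerate}
\item[(a)] $\Psi(0,r,\tau)=\Psi(\lambda,r,0)=r$. If $\tau\ge r$, then $\Psi(1,r,\tau)=r/e$.
\item[(b)] If $\lambda\ge1/k$ and $\tau/k\le w\le r$, then $\Psi(\lambda-1/k,r-w,\tau)\le\Psi(\lambda,r,\tau)-(w-\tau/k)/e$.
\item[(c)] If $r>0$ and $\delta\ge0$, then $\Psi(\lambda,r,\tau)\le\Psi(\lambda,r,\tau+\delta)+2\delta(r-\tau)_+/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition and the inequality $e^x(1-x)\le1$. For part (b), let $0\le x\le\lambda-1/k$ and $x'=x+1/k$. Then
\[
e^{x-\lambda+1/k}(r-w-x\tau)=e^{x'-\lambda}(r-x'\tau)-e^{x'-\lambda}(w-\tau/k)\le\Psi(\lambda,r,\tau)-(w-\tau/k)/e.
\]
For part (c), let $x$ attain the maximum defining $\Psi(\lambda,r,\tau)$. Using the same $x$ for $\tau+\delta$ gives $\Psi(\lambda,r,\tau)\le\Psi(\lambda,r,\tau+\delta)+x\delta$. If $x=0$, we are done. Otherwise, the derivative of the maximized expression at $x$ is non-negative, that is, $x\tau\le r-\tau$. Hence $r\ge\tau$ and $xr=x\tau+x(r-\tau)\le2(r-\tau)$.
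\end{proof}

Let $\tau_0=8\Gamma$, $r_t=V-f(S_t)$ and $\Psi_t=\Psi(1-|S_t|/k,r_t,\tau_t)$. Call iteration $t$ \emph{live} if $|S_{t-1}|<k$ and $r_{t-1}>V/(2e)$. The live iterations form a (possibly empty) prefix $1,\dots,t^*$. For a live iteration, define
\[
Y_t=\bigl(f(u_t\mid S_{t-1})-\tau_t/k\bigr)_+\qquad\text{and}\qquad Z_t=(r_{t-1}-\tau_t)_+/n.
\]
For the other iterations, let $Y_t=Z_t=0$. Let $Y=\sum_tY_t$ and $Z=\sum_tZ_t$.

\begin{lemma}\label{lem:path}
In every execution, $r_N\le V/e+(Z-Y)/(2e)$.
\end{lemma}
\begin{proof}
Since $Y_t>0$ only when $u_t$ is added, $Y\le f(S_N)\le V$. The right side of the claim is thus at least $V/(2e)$, and we may assume $r_N>V/(2e)$. In this case $|S_{t^*}|=k$ or $t^*=N$, and Lemma~\ref{lem:psi}(a) gives $r_N=r_{t^*}=\Psi_{t^*}$ and $\Psi_0\le V/e$.

A live iteration first lowers the threshold by $\delta=8\Gamma/N\le V/(60n)$. Since $2\delta/r_{t-1}\le e/(15n)\le1/(2en)$, this raises the potential by at most $Z_t/(2e)$ by Lemma~\ref{lem:psi}(c). If $u_t$ is then added, the potential drops by at least $Y_t/e$ by Lemma~\ref{lem:psi}(b), and otherwise $Y_t=0$. Summing over the live iterations yields $\Psi_{t^*}\le V/e+Z/(2e)-Y/e$.
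\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
Condition on $u_1,\dots,u_{t-1}$, which determine $Z_t$ and whether iteration $t$ is live. If it is live, the conditional expectation of $Y_t$ is at least
\[
\frac1n\sum_{u\in OPT}\bigl(f(u\mid S_{t-1})-\tau_t/k\bigr)_+\ge\frac{(r_{t-1}-\tau_t)_+}{n}=Z_t,
\]
where the inequality follows from~\eqref{eq:basic} and $|OPT|\le k$. Therefore $\bE[Y]\ge\bE[Z]$, and Lemma~\ref{lem:path} gives $\bE[r_N]\le V/e$.
\end{proof}

\subsection{Covering in Linear Time}\label{ssc:cover}

We now turn to {\SMK}, and fix $m=\lceil22/\eps\rceil$. Our algorithm will not know how much $OPT$ spends on elements of small value. This amount may be arbitrarily tiny, and exceeding it may make the solution infeasible. We therefore guess the value of these elements and minimize the cost of reaching it.

In this section, $h$ is a monotone submodular function on a set $\cN'\subseteq\cN$ with $h(\varnothing)=0$, and $0<L\le h(\cN')$. Let $X^*$ be a cheapest set with $h(X^*)\ge L$, and let $c^*=c(X^*)$. Evaluations of $h$ are charged unit time. The next lemma searches over the possible scales of $c^*$ in linear total time, by running its coarse tests on large blocks of elements.

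\begin{lemma}\label{lem:coarse}
A set $X$ with $h(X)\ge L/2$ and $c(X)\le12c^*$ can be found deterministically in $O(n)$ time.
\end{lemma}
\begin{proof}
Let $\underline c$ be the smallest number for which $X=\{u\in\cN': c(u)\le\underline c\}$ has $h(X)\ge L$. Binary search with linear-time median selection finds it in $O(n)$ time. We have $\underline c\le c^*\le c(X)\le n\underline c$, so we may discard all elements costing more than $n\underline c$. For every other element $u$, let $\bar c(u)$ be the smallest number of the form $2^i\underline c/n$, with $i\ge0$ an integer, that is at least $c(u)$. Grouping the elements by $\bar c$ gives $O(\log n)$ classes, and $\bar c(X^*)\le2c^*+\underline c\le3c^*$.

We perform one round for each $s=2^{\lceil\log_2n\rceil},\dots,4,2,1$, always keeping $h(X)\ge L/2$. We show that if $c(X)\le24sc^*$ before round $s$, which is true for the first round, then $c(X)\le12sc^*$ after it.

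In round $s$, split every class into blocks of size $s$ and at most one smaller block. The blocks that intersect $X^*$ have total cost at most $s\bar c(X^*)\le3sc^*$. Let $b=c(X)/4$ and $X'=\varnothing$. Scan the blocks $B$ with $c(B)\le b$, add $B$ to $X'$ if $h(B\mid X')\ge\frac{L}{2b}c(B)$, and stop as soon as $h(X')\ge L/2$.

If this value is reached, then $c(X')<b$ held before the last addition. Hence $c(X')\le2b=c(X)/2$, and we replace $X$ by $X'$. Otherwise we keep $X$, and claim that $b<3sc^*$. If not, the blocks intersecting $X^*$ have total cost at most $b$ and were all scanned, which yields the contradiction $L\le h(X^*)\le h(X')+\frac{L}{2b}\cdot b<L$. Thus $c(X)=4b<12sc^*$.

Finally, store the elements in an array ordered by class, along with prefix sums of their costs. Blocks are then intervals, and round $s$ takes $O(n/s+\log n)$ time. The sum over all rounds is $O(n)$.
\end{proof}

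If one element may be taken fractionally, a small part of $L$ can be bought at almost the optimal price.

\begin{corollary}\label{cor:cover}
Given $\Delta\in(0,1/m]$, one can deterministically find in $O(mn)$ time a set $D\subseteq\cN'$, an element $z\in\cN'$ and a number $p\in(0,1]$ such that
\[
h(D)+p\cdot h(z\mid D)=(1-2/m)\Delta L\qquad\text{and}\qquad c(D)+p\cdot c(z)\le\Delta c^*.
\]
\end{corollary}
\begin{proof}
Let $G=(1-2/m)\Delta L\le L/m$. A \emph{pass} with threshold $\tau>0$ starts with $D=\varnothing$ and scans $\cN'$. When it meets an element $u$ with $h(u\mid D)\ge\tau c(u)$, it adds $u$ to $D$ if $h(D+u)<G$. Otherwise it \emph{succeeds} and stops with $z=u$ and $p=(G-h(D))/h(z\mid D)$. A successful pass satisfies the required equality, and has $c(D)+p\cdot c(z)\le G/\tau$. By~\eqref{eq:basic}, a failed pass shows that
\begin{equation}\label{eq:fail}
h(Q)<G+\tau c(Q)\qquad\text{for every }Q\subseteq\cN'.
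\end{equation}

Take $X$ from Lemma~\ref{lem:coarse}. Start with $\tau=12L/c(X)$, and divide $\tau$ by $1+1/m$ until a pass succeeds. By~\eqref{eq:fail} with $Q=X$, a pass can fail only if $\tau>L/(4c(X))$, so there are $O(m)$ passes. If the first pass succeeds, then $G/\tau\le\Delta c(X)/12\le\Delta c^*$. Otherwise, let $\tau$ be the successful threshold. Applying~\eqref{eq:fail} to the preceding pass with $Q=X^*$ gives $(1+1/m)\tau c^*\ge(1-1/m)L$. Therefore,
\[
\frac G\tau\le\frac{(1-2/m)(1+1/m)}{1-1/m}\cdot\Delta c^*\le\Delta c^*.\qedhere
\]
\end{proof}

\subsection{Bounding the Number of Heavy Elements}\label{ssc:heavy}

Let $\theta=16\Gamma/m$, and note that $2V/m\le\theta\le16V/m$. An element $u$ is \emph{heavy} for a set $H$ if $f(u\mid H)\ge\theta$. Let $H_0=\varnothing$. As long as $j<m$ and some element is heavy for $H_j$, let $H_{j+1}$ be $H_j$ plus a cheapest such element. This chain can be computed in $O(mn)$ time.

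\begin{lemma}\label{lem:heavy}
There are a set $H$ in the chain and a set $O\subseteq OPT$ such that $c(H)+c(O)\le1$, at most $m$ elements of $O$ are heavy for $H$, and
\[
f(H)+(1-1/e)\cdot f(O\mid H)\ge(1-1/e)\cdot V.
\]
\end{lemma}
\begin{proof}
Starting with $O_0=OPT$, we construct sets $O_j$ with $c(H_j)+c(O_j)\le1$ and $f(O_j)\ge V-jV/m$. The first property makes $H_j$ feasible, so $V\ge f(H_j)\ge j\theta\ge2jV/m$ and $j\le m/2$.

Suppose that more than $m$ elements of $O_j$ are heavy for $H_j$. By submodularity, $\sum_{o\in O_j}f(o\mid O_j-o)\le V$, so one of these heavy elements $o$ has $f(o\mid O_j-o)\le V/m$. Let $O_{j+1}=O_j-o$. The element added to $H_j$ costs at most $c(o)$, so both properties are preserved.

The process must therefore stop at a pair $H=H_j$, $O=O_j$ with at most $m$ heavy elements. For this pair $f(O)\ge V-f(H)/2$, and thus $f(O\mid H)\ge V-\frac32f(H)$. The lemma follows since $\frac32(1-1/e)<1$.
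\end{proof}

\subsection{The Algorithm for a Knapsack Constraint}\label{ssc:knap}

Given a set $H$ of the chain, let $g(X)=f(X\mid H)$, and let $\cN'$ consist of the elements that are not heavy for $H$. Let $\bot$ be a dummy element of cost $0$ that adds no value to any set. The algorithm keeps one \emph{slot} for each heavy element of $O$, and buys a substitute for the rest of $O$ in small installments. Its state consists of
\begin{itemize}
\item a time $t\in[0,1]$ and the contents $a_1,\dots,a_m\in\cN+\bot$ of the slots, and
\item a set $D\subseteq\cN'$ and a list $\Lambda$ of pairs $(z,p)$ with $z\in\cN'$ and $p\in(0,1]$.
\end{itemize}
The state defines a random set $R$. It contains $D$, every pair $(z,p)$ contributes $z$ with probability $p$, and every slot $i$ contributes $a_i$ with probability $t$, all independently. An element may be contributed more than once. Let $R^{-i}$ be defined in the same way with slot $i$ ignored, and let
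\[
P=\bE[g(R)]\qquad\text{and}\qquad w_i(u)=\bE[g(u\mid R^{-i})].
\]

\begin{observation}\label{obs:state}
For every $i$, $P=\bE[g(R^{-i})]+t\cdot w_i(a_i)$ and $w_i(u)\ge\bE[g(u\mid R)]$. Moreover, $dP/dt=\sum_iw_i(a_i)$. Increasing $t$, enlarging $D$ or extending $\Lambda$ does not increase $w_i(u)$.
\end{observation}
\begin{proof}
The first equality follows by conditioning on slot $i$. It shows that the partial derivative of $P$ in the probability of slot $i$ is $w_i(a_i)$, and the chain rule gives $dP/dt$. The other claims hold because marginal values are non-increasing.
\end{proof}

Let $T=\lceil m\ln m\rceil$ and $t_j=(1-1/m)^{T-j}$ for $0\le j\le T$. Then $t_0\le1/m$, $t_T=1$, and $\Delta_j=t_j-t_{j-1}$ equals $t_j/m$. Let $\mathcal G$ be the set of integer multiples of $\Gamma/m^2$ in $[0,8\Gamma]$. Algorithm~\ref{alg:knap} makes $T$ steps, and tries every sequence of guesses for them.

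\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Cover and Swap}$(\eps)$}\label{alg:knap}
\For{every $H$ in the chain and every $(L_j,i_j,W_j)_{j=1}^T\in(\mathcal G\times\{1,\dots,m\}\times\mathcal G)^T$}{
Let $t\gets t_0$, let $a_i\gets\bot$ for every $i$, and let $D$ and $\Lambda$ be empty.\;
\For{$j=1$ \KwTo $T$}{
Let $t\gets t_j$, and define $h(X)=\bE[g(X\mid R)]$ for $X\subseteq\cN'$.\label{ln:time}\;
\If{$0<L_j\le h(\cN')$}{
Get $(D',z,p)$ from Corollary~\ref{cor:cover} for $h,L_j,\Delta_j$. Add $D'$ to $D$ and $(z,p)$ to $\Lambda$.\label{ln:cover}\;
}
Let $u$ be a cheapest element of $\cN+\bot$ with $w_{i_j}(u)\ge W_j$.\label{ln:pick}\;
\lIf{$u$ exists and $w_{i_j}(u)>w_{i_j}(a_{i_j})$}{$a_{i_j}\gets u$.\label{ln:swap}}
}
For every set $Q$ of elements appearing in $\Lambda$, record $(H\cup\{a_1,\dots,a_m\}\cup D\cup Q)-\bot$.\;
}
\Return the best feasible recorded set.
\end{algorithm}

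\begin{observation}\label{obs:time}
Algorithm~\ref{alg:knap} runs in $2^{O(m\log^2m)}n$ time.
\end{observation}
\begin{proof}
The outer loop has $m^{O(T)}$ iterations. Each one takes $O(Tmn)$ evaluations of $h$ and $w_i$ and other operations, and records at most $2^T$ sets. Since $R$ depends on at most $m+T$ coins, each evaluation can be done exactly with $O(2^{m+T})$ queries to $f$.
\end{proof}

To analyze the ratio, we follow one iteration of the outer loop. Let $H$ and $O$ be given by Lemma~\ref{lem:heavy}, and note that $g(O)\le V$. Let $O'=O\cap\cN'$, and let $o_1,\dots,o_m$ be the heavy elements of $O$, padded with copies of $\bot$. The \emph{correct} guesses are defined step by step:
\begin{itemize}
\item $L_j$ is $h(O')$, rounded down to $\mathcal G$.
\item In the state at Line~\ref{ln:pick}, $i_j$ maximizes $w_i(o_i)-w_i(a_i)$, and $W_j$ is $w_{i_j}(o_{i_j})$, rounded down to $\mathcal G$.
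\end{itemize}
Both rounded quantities lie in $[0,V]$, so each rounding loses at most $V/m^2$.

\begin{lemma}\label{lem:cost}
With the correct guesses, the final state satisfies $c(a_i)\le c(o_i)$ for every $i$, and $c(D)+\sum_{(z,p)\in\Lambda}p\cdot c(z)\le c(O')$.
\end{lemma}
\begin{proof}
The first claim holds because $o_{i_j}$ is a candidate on Line~\ref{ln:pick}. Since $h(O')\ge L_j$, Corollary~\ref{cor:cover} shows that step $j$ adds at most $\Delta_jc(O')$ to the left side of the second claim. Finally, $\sum_j\Delta_j\le1$.
\end{proof}

Let $P_j$ be the value of $P$ after step $j$, with $P_0=0$. The times $t_j$ are chosen so that the gain from advancing the time pays for the element that a swap removes.

\begin{lemma}\label{lem:progress}
With the correct guesses, $P_j-P_{j-1}\ge\Delta_j\bigl(g(O)-P_j-4V/m\bigr)$ for every $1\le j\le T$.
\end{lemma}
\begin{proof}
In this proof, $R$, $a_i$ and $w_i$ refer to the state at Line~\ref{ln:pick} of step $j$. By Observation~\ref{obs:state}, advancing the time on Line~\ref{ln:time} increases $P$ by at least $\Delta_j\sum_iw_i(a_i)$. By Corollary~\ref{cor:cover}, the covering step increases $P$ by
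\[
(1-2/m)\Delta_jL_j\ge\Delta_j\bigl(h(O')-3V/m\bigr)\ge\Delta_j\bigl(\bE[g(O'\mid R)]-3V/m\bigr).
\]
This is also true when $L_j=0$ and the step is skipped. Finally, Line~\ref{ln:swap} increases $P$ by
\[
t_j\bigl(w_{i_j}(u)-w_{i_j}(a_{i_j})\bigr)_+\ge m\Delta_j\Bigl(w_{i_j}(o_{i_j})-w_{i_j}(a_{i_j})-\frac V{m^2}\Bigr)\ge\Delta_j\Bigl(\sum_i[w_i(o_i)-w_i(a_i)]-\frac Vm\Bigr),
\]
where the last inequality follows from the choice of $i_j$. When we add the three bounds, the terms $w_i(a_i)$ cancel. It remains to note that
\[
\bE[g(O'\mid R)]+\sum_iw_i(o_i)\ge\bE[g(O\mid R)]\ge g(O)-\bE[g(R)]\ge g(O)-P_j,
\]
where the first inequality uses Observation~\ref{obs:state} and submodularity, and the last holds because Line~\ref{ln:swap} never decreases $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
Observation~\ref{obs:time} gives the running time. Let $U=g(O)-4V/m$. Lemma~\ref{lem:progress} says that $U-P_j\le(U-P_{j-1})/(1+\Delta_j)$. Since $\Delta_j\le1/m$ and $\sum_j\Delta_j\ge1-1/m$, we have $\sum_j\ln(1+\Delta_j)\ge(1-1/m)^2\ge1-2/m$. Hence $\prod_j(1+\Delta_j)^{-1}\le1/e+2/m$, and
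\[
P_T\ge\Bigl(1-\prod_j(1+\Delta_j)^{-1}\Bigr)U\ge(1-1/e)\cdot g(O)-6V/m.
\]

At time $t_T=1$, only the pairs of $\Lambda$ are random. As a function of their probabilities, $P$ is multilinear, and its mixed second derivatives are non-positive by submodularity. Thus, for any two pairs $(z,p)$ and $(z',p')$, $P$ is convex along the line on which $p\cdot c(z)+p'\cdot c(z')$ is constant. If both probabilities are fractional, we can move along this line, without decreasing $P$, until one of them becomes $0$ or $1$. Repeating this leaves at most one fractional probability. Setting it to $0$ loses at most $\theta\le16V/m$, because its element is not heavy for $H$.

The resulting set, together with $H$, is recorded by the algorithm. By Lemma~\ref{lem:cost}, its cost is at most $c(H)+c(O)\le1$. By Lemma~\ref{lem:heavy}, its value is at least
\[
f(H)+(1-1/e)\cdot g(O)-22V/m\ge(1-1/e-\eps)\cdot V.\qedhere
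\]
\end{proof}

\section{Inapproximability for Deterministic Algorithms}\label{sec:lower}

In this section we show that Theorem~\ref{thm:card} has no deterministic counterpart, even if a small fixed loss is allowed. The proof is information theoretic.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that the following holds. Let $\eps\in(0,c_0)$, let $k$ be sufficiently large in terms of $\eps$, and let $n$ be sufficiently large in terms of $\eps$ and $k$. Then every deterministic $(1-1/e-\eps)$-approximation algorithm for {\SMC} makes at least $c_0n/\eps^{1/4}$ value queries on some instance with these $n$ and $k$.
\end{theorem}

The adversary answers with the function $1-(1-1/k)^{|X|}$, minus a small penalty. A set of size $k$ avoids the penalty only if it correlates with each of $d$ vectors. These vectors are chosen one at a time, each orthogonal to a batch of $\Omega(n)$ queries. Section~\ref{ssc:penalty} defines the penalty, Section~\ref{ssc:adv} chooses the vectors, and Section~\ref{ssc:plant} extends the answers to an instance whose optimum is close to $1$.

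\subsection{The Penalty Function}\label{ssc:penalty}

Let $d\ge2$ be an integer. Fix, independently of $d$, a smooth function $\sigma\colon\bR\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $y\in\bR^d$, define
\[
\phi(y)=\frac1d\sum_{s=0}^{d-1}\sigma\bigl(\pi_s(y)\bigr),\qquad\text{where}\qquad\pi_s(y)=\sum_{i=1}^d(y_i-s)_+^6.
\]

\begin{lemma}\label{lem:phi}
The function $\phi\colon\bR^d\to[0,1]$ is $C^4$ and has the following properties.
\begin{enumerate}
\item[(a)] $\phi(y)=0$ if $\max_iy_i\le0$, and $\phi(y)=1$ if $\max_iy_i\ge d$.
\item[(b)] If $y$ and $y'$ agree on the first $i$ coordinates, and $y_l,y'_l\le y_i-1$ for all $l>i$, then $\phi(y)=\phi(y')$.
\item[(c)] For an absolute constant $C\ge1$ and $1\le j\le4$, $|\nabla^j\phi(y)[v_1,\dots,v_j]|\le Cd^{j/6-1}\prod_{l=1}^j\|v_l\|_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The smoothness and part (a) are immediate. For part (b), fix $s$. If $y_i\ge s+1$, then summand $s$ equals $1$ at both points. Otherwise, the coordinates after $i$ contribute nothing to $\pi_s$ at either point.

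For part (c), the derivatives of summand $s$ vanish unless $0<\pi_s(y)<1$. This implies $s<\max_iy_i<s+1$, so it holds for at most one $s$. For this $s$ and directions in $[-1,1]^d$, H\"older's inequality bounds the $j$-th derivative of $\pi_s$ by $360\sum_i(y_i-s)_+^{6-j}\le360d^{j/6}$. By the chain rule, the $j$-th derivative of $\sigma\circ\pi_s$ is a sum of $O(1)$ terms. Each is a derivative of $\sigma$ times derivatives of $\pi_s$ whose orders add up to $j$, and is therefore $O(d^{j/6})$.
\end{proof}

We use the parameters
\[
\mu=\frac1{16\sqrt d},\qquad\alpha=\frac1{8\cdot96^3Cd^4},\qquad\gamma=\frac\alpha{100},\qquad K=1+\ln\frac2\gamma,\qquad q=1-\frac1k.
\]
Below, $k$ is sufficiently large in terms of $d$, and $n$ is sufficiently large in terms of $d$ and $k$. Given vectors $z_1,\dots,z_d\in[-1,1]^\cN$, write $z_i(X)=\sum_{u\in X}z_i(u)$, and define
\[
y_i(X)=\frac{3d}{\mu k}\bigl(\mu|X|-z_i(X)\bigr)-2i,\qquad\eta(X)=\alpha\,\phi(y(X)),\qquad\rho(X)=q^{|X|}(1+\eta(X)).
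\]
The adversary will answer according to $F(X)=1-\max\{\rho(X),\gamma\}$. Call $X$ \emph{small} if $|X|\le Kk$. Every other set has $F(X)=1-\gamma$, regardless of the vectors.

For a set function $\xi$, let $\partial_u\xi(X)=\xi(X+u)-\xi(X)$. We say that $\xi$ is \emph{$\kappa$-flat} if $|\xi(X)|\le\kappa$, $|\partial_u\xi(X)|\le\kappa/k$ and $|\partial_u\partial_{u'}\xi(X)|\le\kappa/k^2$, where differences are always taken along distinct elements outside $X$.

\begin{observation}\label{obs:flat}
If $\xi$ is $\frac14$-flat, then $X\mapsto q^{|X|}(1+\xi(X))$ is non-increasing and supermodular.
\end{observation}
\begin{proof}
After division by $q^{|X|}$, the first difference of this function is $q\partial_u\xi-(1+\xi)/k\le0$. Its second difference is
\[
\frac{1+\xi}{k^2}-\frac qk(\partial_u\xi+\partial_{u'}\xi)+q^2\partial_u\partial_{u'}\xi\ge\frac{3/4-1/2-1/4}{k^2}=0.\qedhere
\]
\end{proof}

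Adding $u$ to $X$ moves $y(X)$ by the vector $v_u$ with coordinates $\frac{3d}{\mu k}(\mu-z_i(u))$, and $\|v_u\|_\infty\le96d^{3/2}/k$. A $j$-th difference of $\eta$ is an average of $j$-th derivatives of $\alpha\phi$ along such vectors. Hence, by Lemma~\ref{lem:phi}(c) and the choice of $\alpha$,
\begin{equation}\label{eq:diff}
|\partial_{u_1}\cdots\partial_{u_j}\eta|\le\frac1{8k^j}\qquad\text{for }0\le j\le3.
\end{equation}

\subsection{The Adversary}\label{ssc:adv}

Let $ALG$ be a deterministic algorithm making fewer than $d\lfloor n/64\rfloor$ queries. We may assume that, whatever answers it gets, it obeys this bound and outputs a set of size exactly $k$. We treat the output as one more query, and divide the queries into $d$ consecutive batches of size at most $n/64$.

During batch $i$, the vectors $z_1,\dots,z_{i-1}$ are already fixed, and the adversary answers with the function $F$ obtained by setting $z_i=\dots=z_d=0$. After the batch it chooses $z_i$, using the following known lemma. (The lemma is stated in~\cite{LM15} with coordinates arbitrarily close to $\pm1$, and this form follows by compactness.)

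\begin{lemma}[Lovett and Meka~\cite{LM15}]\label{lem:LM}
Let $b_1,\dots,b_M\in\bR^n$ and $\lambda_1,\dots,\lambda_M\ge0$ satisfy $\sum_je^{-\lambda_j^2/16}\le n/16$. Then there is $z\in[-1,1]^n$ with at least $n/2$ coordinates in $\{-1,1\}$ such that $|b_j\cdot z|\le\lambda_j\|b_j\|_2$ for every $j$.
\end{lemma}

\begin{lemma}\label{lem:vectors}
The adversary can choose the vectors so that the following hold.
\begin{enumerate}
\item[(a)] $z_i(X)=0$ for every query $X$ of batch $i$, and $|z_i(X)|\le\mu k/(3d)$ for every small query $X$ of an earlier batch.
\item[(b)] There is a distribution over $\cN$, with all probabilities at most $2^d/n$, under which $\bE[v_u]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\langle x\rangle=\frac1n\sum_ux(u)$, and multiply vectors coordinate-wise. Starting with $\nu_0\equiv1$, we maintain a vector $\nu_i$ such that
\[
0\le\nu_i\le2^i,\qquad\langle\nu_i\rangle=1,\qquad\langle\nu_i^2\rangle\le(1+16\mu^2)^i,\qquad\langle\nu_iz_l\rangle=\mu\ \text{ for all }l\le i.
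\]
After batch $i$, let $\nu=\nu_{i-1}$, and obtain $z_i$ from Lemma~\ref{lem:LM} as follows. We use $\lambda_j=0$ for the characteristic vectors of the queries of batch $i$, and for the vectors $\nu$, $\nu^2$ and $\nu z_l$ with $l<i$. We use $\lambda_j=4\sqrt{\ln d}$ for the characteristic vectors of the earlier small queries. The sum in Lemma~\ref{lem:LM} is at most $n/64+(d+1)+n/64\le n/16$. Part (a) holds because $4\sqrt{Kk\ln d}\le\mu k/(3d)$ for large $k$.

We have $\langle(\nu-1)^2\rangle\le e^{1/16}-1<1/4$, so the Cauchy--Schwarz inequality gives
\[
\langle\nu z_i^2\rangle=\langle z_i^2\rangle+\langle(\nu-1)(z_i^2-\tfrac12)\rangle\ge\tfrac12-\tfrac14=\tfrac14.
\]
Let $\beta=\mu/\langle\nu z_i^2\rangle\le4\mu\le1$ and $\nu_i=\nu(1+\beta z_i)$. The choice of $\beta$ and the orthogonality of $z_i$ to $\nu$, $\nu^2$ and $\nu z_l$ imply all four invariants. The distribution $\nu_d/n$ satisfies part (b).
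\end{proof}

From now on, $y$, $\eta$, $\rho$ and $F$ refer to the final vectors.

\begin{corollary}\label{cor:answers}
All the answers of the adversary agree with $F$, and the output $X$ of $ALG$ satisfies $F(X)\le1-q^k(1+\alpha)$.
\end{corollary}
\begin{proof}
It suffices to consider a small query $X$ of batch $i$. Both for the final vectors and for those used to answer $X$, Lemma~\ref{lem:vectors}(a) gives $y_i(X)=3d|X|/k-2i$ and, for $l>i$, $y_l(X)\le3d|X|/k+1-2l\le y_i(X)-1$. The first claim now follows from Lemma~\ref{lem:phi}(b). If $|X|=k$, then $y_i(X)\ge d$, and so $\eta(X)=\alpha$ by Lemma~\ref{lem:phi}(a).
\end{proof}

\subsection{Planting an Optimal Solution}\label{ssc:plant}

We first find a set that the queries barely touch, and whose total effect on the penalty is negligible.

\begin{lemma}\label{lem:hidden}
There is a set $O$ of size $\lfloor(1-\gamma)k\rfloor$ such that every small query contains at most one element of $O$, and $\sum_{o\in O}\partial_o\eta$ is $\frac\gamma8$-flat on the subsets of $\cN\setminus O$.
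\end{lemma}
\begin{proof}
Draw $\lfloor(1-\gamma)k\rfloor$ independent samples from the distribution of Lemma~\ref{lem:vectors}(b). The probability that two samples coincide or lie in a common small query is at most $k^2\bigl(2^d/n+dn(2^dKk/n)^2\bigr)$, which tends to $0$ as $n$ grows. The sum $v$ of the vectors $v_o$ of the samples satisfies $\bE\|v\|_2^2\le96^2d^4/k$. By Markov's inequality, some outcome $O$ avoids both events and has $\|v\|_\infty\le192d^2/\sqrt k$.

For $S\subseteq\cN\setminus O$, we have $\sum_{o\in O}\partial_o\eta(S)=\alpha\psi(y(S))$, where $\psi(y)=\sum_{o\in O}[\phi(y+v_o)-\phi(y)]$. Apply Taylor's theorem to a $j$-th directional derivative of $\phi$, where $0\le j\le2$ and the directions lie in $[-1,1]^d$. The linear terms add up to a derivative in the direction $v$. By Lemma~\ref{lem:phi}(c), the corresponding derivative of $\psi$ is thus at most
\[
C\|v\|_\infty+C\sum_{o\in O}\|v_o\|_\infty^2=O_d(k^{-1/2})
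\]
in absolute value. Since $\|v_u\|_\infty=O_d(1/k)$, the function $\sum_{o\in O}\partial_o\eta$ is $O_d(k^{-1/2})$-flat, which suffices for large $k$.
\end{proof}

We now make the elements of $O$ additive. For $S\subseteq\cN\setminus O$ and $J\subseteq O$, define
\[
\bar\rho(S\cup J)=\rho(S)+\sum_{o\in J}\partial_o\rho(S),\qquad\text{and let}\qquad f=1-\max\{\bar\rho,\gamma\}.
\]

\begin{lemma}\label{lem:instance}
The function $f$ is non-negative, monotone and submodular. It agrees with $F$ on all the queries, and $f(O)\ge1-2\gamma$.
\end{lemma}
\begin{proof}
Fix $J$, and let $\ell=1-|J|/k\ge\gamma$. Since $\partial_o\rho(S)=q^{|S|}[q\partial_o\eta(S)-(1+\eta(S))/k]$,
\begin{equation}\label{eq:rhobar}
\bar\rho(S\cup J)=\ell\cdot q^{|S|}(1+\eta_J(S)),\qquad\text{where}\qquad\eta_J=\eta+\frac q\ell\sum_{o\in J}\partial_o\eta.
\end{equation}
By~\eqref{eq:diff}, $\eta$ is $\frac18$-flat and every $\partial_o\eta$ is $\frac1{8k}$-flat. Write the sum over $J$ as the sum over $O$ minus the sum over $O\setminus J$. By Lemma~\ref{lem:hidden}, it is $\kappa$-flat for $\kappa=(\gamma+|O\setminus J|/k)/8\le\ell/8$. Thus $\eta_J$ is $\frac14$-flat, and Observation~\ref{obs:flat} shows that $\bar\rho(S\cup J)$ is non-increasing and supermodular in $S$.

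For $o\in O\setminus J$, the difference $\partial_o\bar\rho(S\cup J)=\partial_o\rho(S)$ does not depend on $J$. By Observation~\ref{obs:flat} applied to $\eta$, it is non-positive and non-decreasing in $S$. Hence $\bar\rho$ is non-increasing and supermodular on all of $2^\cN$. Also, $\bar\rho(\varnothing)=1$ by Lemma~\ref{lem:phi}(a). Therefore $1-\bar\rho$ is non-negative, monotone and submodular, and truncating it at $1-\gamma$ preserves these properties.

A small query $X$ has $|X\cap O|\le1$, so $\bar\rho(X)=\rho(X)$. Any other query has $|X\setminus O|>(K-1)k$, so~\eqref{eq:rhobar} gives $\bar\rho(X)\le\frac54e^{1-K}<\gamma$. In both cases $f(X)=F(X)$. Finally,~\eqref{eq:rhobar} gives $\bar\rho(O)\le\frac54(\gamma+1/k)\le2\gamma$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Corollary~\ref{cor:answers} and Lemma~\ref{lem:instance}, $ALG$ behaves on $f$ exactly as it does against the adversary. For large $k$, its approximation ratio on $f$ is therefore at most
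\[
\frac{1-q^k(1+\alpha)}{1-2\gamma}\le1-\frac{1+\alpha}e+3\gamma<1-\frac1e-\frac\alpha3.
\]
Choose $d$ as the largest integer for which $\alpha/3\ge\eps$. For small enough $\eps$, we have $d\ge2$ and $d=\Omega(\eps^{-1/4})$. Every deterministic $(1-1/e-\eps)$-approximation algorithm must then make at least $d\lfloor n/64\rfloor=\Omega(n/\eps^{1/4})$ queries.
\end{proof}

\section{Conclusion}

We showed that every constant ratio below $1-1/e$ can be obtained deterministically in linear time under a knapsack constraint. Under a cardinality constraint, the ratio $1-1/e$ itself has randomized query complexity $\Theta(n)$, while deterministic algorithms must pay a factor polynomial in $1/\eps$ to come within $\eps$ of it.

We leave two questions about the dependence on $\eps$ open. The first is whether $\mathrm{poly}(1/\eps)\cdot n$ queries suffice for a knapsack constraint. The second is the correct exponent of $1/\eps$ for deterministic algorithms under a cardinality constraint, which lies between $1/4$ and $1$.

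\end{document}
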